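# Long range forces and the end point of the ripplon spectrum in superfluid ⁴He

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hybridization of ripplons and rotons without the usual assumption that the surface acts on a roton only at short distance. A roton at depth $z$ is shown to feel a potential $C/z^3$, with $C$ fixed by bulk data. It consists of a van der Waals repulsion and of a comparable attraction to the image of the backflow, which linearized density functional theory does not contain. For the roton Hamiltonian with this tail and an arbitrary elastic surface layer, we prove new threshold laws for the ripplon dispersion and for roton reflection. The leading corrections to the known laws are logarithmic and contain no new parameter. We also prove that a line of exactly vanishing change-mode reflection starts at the end point of the ripplon branch, and we count the surface modes as the parallel momentum approaches the roton momentum.

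## I. Introduction

Neutron scattering on helium films has followed the ripplon branch up to the roton gap $\Delta$ [1]. Near this energy a ripplon extends deep into the liquid and is essentially a weakly bound roton. Its dispersion then carries the same information as the reflection of slow rotons from the surface.

The general theory of this region is due to Lastri, Dalfovo, Pitaevskii and Stringari [2], following Ref. [3]. They replaced the surface by boundary conditions on the envelope of the roton wave. For the inverse penetration depth $\kappa$ of the surface mode, and for the change-mode amplitude $R_1$ of a roton with envelope wave vector $k$, they obtained

$$\kappa=\alpha,\qquad R_1=-\frac{\alpha}{\alpha+ik}. \tag{1}$$

Here $\alpha$ is a smooth function of the energy and of the parallel momentum $k_x$. The branch ends with a horizontal tangent where $\alpha$ vanishes, and their density functional calculation placed this point at $k_t\simeq1.15$ Å$^{-1}$. They also found that $R_1$ is approximately zero along a singular line starting there. The case where $k_x$ equals the roton momentum $p_0$ was left aside.

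The scattering matrix was later computed in the same functional [4]. Tanatarov, Adamenko, Nemchenko and Wyatt [5] solved a nonlocal hydrodynamic model with a sharp surface. They recovered the parabolic end point and calculated its position and curvature from the bulk spectrum and the surface tension.

The analytic threshold laws of Refs. [2,5] assume that a roton is free below a thin surface layer. We show that this assumption fails, that no smooth $\alpha$ satisfying (1) exists, and what replaces it.

Several ingredients are known. Rotons carry a dipolar backflow [6] and interact with each other as dipoles [7]. A $z^{-3}$ van der Waals potential near the surface is familiar for ³He impurities [8]. Logarithmic threshold laws for inverse cube potentials are known for the scalar Schrödinger equation [9], and fourth order operators on a half-line were studied in Ref. [10]. We are not aware of earlier work on the potential (5) below or on its consequences for the ripplon spectrum.

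The paper has three parts. In Sec. II we derive the potential from quantum hydrodynamics. In Sec. III we obtain the threshold laws, and in Sec. IV we treat the limit $k_x\to p_0$. The results of Secs. III and IV are theorems on the effective Hamiltonian, whose main estimate is proved in the Appendix. As in Refs. [2,4], we work at zero temperature and neglect the emission of real ripplons. We set $\hbar=1$.

## II. Interaction of a roton with the free surface

The liquid occupies $z>0$ and has number density $\rho$ and atomic mass $m$. The bulk roton energy is $\Delta+(|\mathbf p|-p_0)^2/2\mu$. We define

$$p=(p_0^2-k_x^2)^{1/2},\qquad m^*=\mu p_0^2/p^2 .$$

### A. Van der Waals term

An atom at depth $z$ lacks the attraction $-C_6/r^6$ of the atoms that would fill $z<0$. Its energy is therefore raised by $U=\pi\rho C_6/6z^3$. In equilibrium the local chemical potential is lowered by $U$, and the local pressure $P$ by $\rho U$. The gap changes by

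$$V_w=\frac{C_w}{z^3},\qquad C_w=-\frac{\pi\rho^2C_6}{6}\,\frac{\partial\Delta}{\partial P}. \tag{2}$$

This is repulsive, because the gap decreases with pressure.

### B. Image term

The long wave length motion of the liquid is described by the velocity potential $\phi$, the density change $\delta\rho$ and the surface displacement $\zeta$. By Galilean invariance a roton at $\mathbf R$ couples to the flow through $\mathbf p\cdot\nabla\phi(\mathbf R)$ [11]. With sound velocity $c$ and surface tension $\sigma$, the energy is

$$\int_{z>0}\!\Big[\frac{m\rho}{2}(\nabla\phi)^2+\frac{mc^2}{2\rho}\delta\rho^2\Big]d^3r+\frac\sigma2\int(\nabla\zeta)^2d^2r+\mathbf p\cdot\nabla\phi(\mathbf R)+\frac{\partial\Delta}{\partial\rho}\delta\rho(\mathbf R). \tag{3}$$

For fixed $\mathbf R$ and $\mathbf p$ this describes displaced oscillators, so the shift of the ground state energy is the classical minimum of (3). The minimum over $\delta\rho$ and $\zeta$ does not depend on the depth.

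The minimum over $\phi$ is taken with no constraint at $z=0$, since the surface value of $\phi$ is the momentum conjugate to $\zeta$. It therefore satisfies $\partial_z\phi=0$ at the surface, and equals

$$-\frac{1}{2m\rho}(\mathbf p\cdot\nabla)(\mathbf p\cdot\nabla')\,\frac1{4\pi}\Big[\frac1{|\mathbf R-\mathbf R'|}+\frac1{|\mathbf R-\bar{\mathbf R}'|}\Big]_{\mathbf R'=\mathbf R},$$

where $\bar{\mathbf R}'$ is the mirror image of $\mathbf R'$. The first term is a bulk self-energy, already included in the measured dispersion. In the second, $\partial_x\partial_{x'}$ gives $(2z)^{-3}$, $\partial_z\partial_{z'}$ gives $2(2z)^{-3}$, and the mixed derivatives vanish. Hence

$$V_i=-\frac{p_x^2+2p_z^2}{64\pi m\rho\,z^3}. \tag{4}$$

The backflow is quadratic in the amplitude of the roton wave, so its reaction on the roton is absent from any linearized theory. In particular (4) is absent from the random phase approximation (RPA) of Refs. [2,4], even though the functional used there includes short range backflow.

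Adding (2) and (4) for $|\mathbf p|=p_0$, we find

$$V=\frac{C(k_x)}{z^3},\qquad C(k_x)=C_w-\frac{2p_0^2-k_x^2}{64\pi m\rho}. \tag{5}$$

### C. Accuracy and magnitude

The motion of the roton adds a recoil energy to each virtual quantum. The relevant quanta have wave vector $Q\sim1/z$, and the softest are ripplons, with $\omega_Q=(\sigma Q^3/m\rho)^{1/2}$. The recoil $Q^2/2\mu$ thus gives a relative correction of order $(z_a/z)^{1/2}$, with $z_a=m\rho/4\mu^2\sigma\simeq13$ Å. The Doppler part of the recoil is no larger at the depths $z\lesssim1/\kappa$ that matter below.

Anharmonic terms enter through the zero-point averages of $\delta\rho^2$ and $(\nabla\phi)^2$, whose depth dependent parts decay at least as $z^{-4}$. The corrections to (5) are therefore $O(z^{-7/2})$.

Beyond a few hundred Å, retardation turns $U$ into a $z^{-4}$ potential [12]. There one must set $C_w=0$, and only the attraction survives.

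The threshold laws depend on the tail through the length

$$\ell=2m^*C(k_x). \tag{6}$$

We take $\rho=0.0218$ Å$^{-3}$, $p_0=1.92$ Å$^{-1}$, $\mu=0.14\,m$ and $\rho\,\partial\Delta/\partial P\simeq-0.19$ [13], with $C_6=1.01\times10^4$ K Å$^6$. This gives $C_w\simeq22$ K Å$^3$ and $p_0^2/64\pi m\rho\simeq10.2$ K Å$^3$.

| Description | $C(k_t)$ (K Å$^3$) | $\ell(k_t)$ (Å) | $C(p_0)$ (K Å$^3$) |
|---|---|---|---|
| RPA, Eq. (2) only | 22 | 0.8 | 22 |
| Both terms, no retardation | 5 | 0.2 | 12 |
| Retarded limit, Eq. (4) only | −17 | −0.6 | −10 |

The middle row is a difference of comparable numbers and is only indicative.

## III. Hybridization between ripplons and rotons

### A. Hamiltonian and boundary conditions

We use the quartic roton Hamiltonian of Ref. [2], without the envelope approximation, and add the tail. Below the surface layer, for $z\ge z_0$,

$$H=\Delta+\frac{\mathcal L}{8\mu p_0^2},\qquad \mathcal L\psi=(\partial_z^2+p^2)^2\psi-(w\psi')'+u\psi . \tag{7}$$

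The real functions $u$, $w$, $w'$ are continuous in $z$ and $k_x$. We assume that for some $0<\eta<1$, uniformly in $k_x$,

$$u=u_3z^{-3}+O(z^{-3-\eta}),\qquad w=w_3z^{-3}+O(z^{-3-\eta}),\qquad w'=O(z^{-4}). \tag{8}$$

Equations (5) and (6) correspond to $\eta=1/2$ and $\ell=(u_3+p^2w_3)/4p^2$. The change of $p_0$ with the local density is also contained in $u$ and $w$, but cancels in $\ell$. The change of $\mu$ can be reduced to the same form by a change of the variable $z$.

In this section $k_x<p_0$, and $k_x$ is large enough ($\gtrsim0.5$ Å$^{-1}$) that phonons and free atoms are closed channels at $\omega=\Delta$. We write

$$\Delta-\omega=\kappa^2/2m^*,\qquad L=\ln(1/|\kappa|),$$

with $\kappa>0$ below the threshold and $\kappa=-ik$ above it. Logarithms refer to a fixed microscopic length.

With $\chi_\psi=\psi''+p^2\psi$, the Wronskian

$$W(\psi,\varphi)=\psi\chi_\varphi'-\psi'\chi_\varphi-\varphi\chi_\psi'+\varphi'\chi_\psi-w(\psi\varphi'-\psi'\varphi) \tag{9}$$

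obeys $W'=\psi\mathcal L\varphi-\varphi\mathcal L\psi$. The surface layer is represented by a real two-dimensional space of allowed values of $(\psi,\psi',\psi'',\psi''')$ at $z_0$, on which $W$ vanishes. This is the most general condition that conserves flux and respects time reversal. We let it depend continuously on $k_x$ and smoothly on $\omega$.

At $\omega=\Delta$ there are solutions

$$\psi^0_+\simeq e^{ipz}\Big(1+\frac{\ell}{2z}\Big),\qquad \psi^1_+\simeq e^{ipz}(z-\ell\ln z+c_0). \tag{10}$$

Collect their real and imaginary parts into rows $\psi^0=(\psi^0_1,\psi^0_2)$ and $\psi^1=(\psi^1_1,\psi^1_2)$. The Appendix shows that, for a suitable $\mathrm{Im}\,c_0$, the only nonzero Wronskians among them are $W(\psi^0_i,\psi^1_i)=-2p^2$.

The data of any function at $z_0$ are those of $\psi^0X+\psi^1Y$, for unique two-component vectors $X$ and $Y$. The boundary condition then reads

$$Y=-A(k_x,\omega)X, \tag{11}$$

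with $A$ real and symmetric. Changing $\mathrm{Re}\,c_0$ adds a multiple of $Y$ to $X$, so $A$ can always be made finite near a given point. Unlike the matrix of Ref. [2], $A$ is defined with respect to solutions that already contain the tail.

At energy $\omega$, the decaying or outgoing solutions are

$$f_\pm\simeq(p/K_\pm)^{1/2}e^{\pm iK_\pm z},\qquad K_\pm=(p^2\pm2ip\kappa)^{1/2}.$$

Above the threshold they are the $R^\pm$ rotons, normalized to equal flux. We form the row $f=\big((f_++f_-)/2,\ (f_+-f_-)/2i\big)$.

**Lemma.** *The data of $f$ at $z_0$ are those of $\psi^0N-\psi^1B$, with $2\times2$ matrices*

$$N=1-\ell\kappa L+O(|\kappa|),\qquad B=\kappa+\ell\kappa^2L+O(|\kappa|^2). \tag{12}$$

*In particular,*

$$M\equiv BN^{-1}=\kappa+2\ell\kappa^2L+O(|\kappa|^2). \tag{13}$$

*The estimates are uniform for $k_x$ in compact sets below $p_0$.*

### B. Threshold laws

**Theorem 1.** *Let one eigenvalue $\alpha(k_x)$ of $A(k_x,\Delta)$ vanish at $k_t$, and let the other be nonzero. Near the point $(k_t,\Delta)$ the following hold.*

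*(i) A surface mode exists if and only if $\alpha>0$, and it satisfies*

$$\kappa+2\ell\kappa^2\ln(1/\kappa)+O(\kappa^2)=\alpha. \tag{14}$$

*(ii) With $\tilde\alpha=\alpha+2\ell k^2\ln(1/k)$, the change-mode and normal reflection amplitudes are, uniformly in $\alpha$,*

$$R_1=-e^{-2i\ell k\ln(1/k)}\frac{\tilde\alpha}{\tilde\alpha+ik}+O(k),\qquad |R_2|=\frac{k}{|\tilde\alpha+ik|}+O(k). \tag{15}$$

*(iii) If $\alpha$ changes sign at $k_t$, then for every small $k$ there is a $k_x$ at which $R_1=0$ and $|R_2|=1$ exactly. All such points satisfy*

$$\alpha=-2\ell k^2\ln(1/k)+O(k^2). \tag{16}$$

*Proof.* Rotate the basis so that $A(k_x,\Delta)=\mathrm{diag}(\alpha,\alpha_2)$. This leaves (12) unchanged. The energy dependence adds $O(|\kappa|^2)$ to $A$.

(i) By (11), a surface mode is a zero of $\det(AN-B)$, hence of $\det(A-M)$. By (13),

$$\det(A-M)=\big[\alpha-\kappa-2\ell\kappa^2L+O(\kappa^2)\big]\big[\alpha_2+O(\kappa)\big].$$

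Every zero obeys (14), which requires $\alpha>0$. For small $\alpha>0$ the determinant is real and changes sign between $\kappa=\alpha/2$ and $\kappa=2\alpha$.

(ii) The scattering solutions are $\bar f+fS$. Evaluating (9) at infinity gives $W(f_a,f_b)=0$ and $W(f_a,\bar f_b)=4ip^2k\,\delta_{ab}$. Since $W$ vanishes on the real space of allowed data, $S$ is symmetric and unitary.

Condition (11) gives

$$S=-N^{-1}G^{-1}\bar G\bar N,\qquad G=A-M .$$

Here $G_{11}=\tilde\alpha+ik+O(k^2)$ and $G_{22}=\alpha_2+O(k)$, while the off-diagonal elements are $O(k^2)$. Moreover $\bar G-G=-2ik+O(k^2)$ and $N=e^{i\ell kL}[1+O(k)]$. Using $|\tilde\alpha+ik|\ge k$, we obtain

$$S=-e^{-2i\ell kL}\,\mathrm{diag}\Big(\frac{\tilde\alpha-ik}{\tilde\alpha+ik},\,1\Big)+O(k). \tag{17}$$

The incoming $R^+$ and the outgoing $R^-$ both correspond to the vector $(1,-i)$, and the outgoing $R^+$ to $(1,i)$. Therefore $R_1=\frac12\mathrm{tr}\,S$ and $R_2=\frac12(S_{11}-S_{22})-iS_{12}$. This gives (15).

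(iii) If the eigenvalues of $S$ are $e^{2i\delta_1}$ and $e^{2i\delta_2}$, then

$$T\equiv R_1/(\det S)^{1/2}=\pm\cos(\delta_1-\delta_2)$$

is exactly real. With a continuous choice of the root, (17) gives

$$T=-\frac{\tilde\alpha}{|\tilde\alpha+ik|}+O(k). \tag{18}$$

At fixed small $k$, $T$ changes sign as $k_x$ crosses the neighborhood of $k_t$, so it has a zero. By (18), every zero has $\tilde\alpha=O(k^2)$. Unitarity then gives $|R_2|=1$. ∎

### C. Consequences

For $\ell=0$, Eqs. (14) and (15) reduce to (1), now with error bounds and without the assumption of weak ripplon–roton coupling. For $\ell\neq0$ there are three changes.

**The dispersion is not analytic at the end point.** Suppose, as in Ref. [2], that $\alpha=\beta(k_t-k_x)+O[(k_t-k_x)^2]$. Then

$$\Delta-\omega=\frac{\beta^2(k_t-k_x)^2}{2m^*}\Big[1-4\ell\beta(k_t-k_x)\ln\frac1{|k_t-k_x|}+O(k_t-k_x)\Big]. \tag{19}$$

The parabola of Refs. [2,5] survives. Its first correction is fixed by $\beta$ and by bulk data, and asymptotically dominates every further effect of the surface structure. For the RPA value of $\ell$, a binding energy of 0.07 K ($\kappa\simeq0.05$ Å$^{-1}$) and a logarithm of order 2, it is about 30%.

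**Slow rotons have no scattering length.** Away from the end points $A$ is invertible, so $G^{-1}\bar G=1+O(k)$ and

$$R_1=-1+2i\ell k\ln(1/k)+O(k),\qquad R_2=O(k). \tag{20}$$

Change-mode reflection remains dominant. However, $(1+R_1)/ik$ diverges as $k\to0$, whereas (1) identifies its limit with $1/\alpha$.

**The singular line is exact and starts horizontally.** From (16),

$$k_x-k_t=\frac{2\ell m^*}{\beta}\,(\omega-\Delta)\ln\frac1{\omega-\Delta}+O(\omega-\Delta). \tag{21}$$

The side on which the line leaves the end point is determined by the sign of $\ell/\beta$.

The line also persists away from the threshold, where the quartic approximation fails. Let $\Omega$ be a simply connected region of the $(k_x,\omega)$ plane that adjoins the threshold around $k_t$. Suppose that in $\Omega$ only the two roton channels are open and $S$ is continuous.

Unitarity and time reversal alone make $T$ real and continuous in $\Omega$. By (18), $T$ tends to opposite values $\pm1$ on the two sides of the end point. Every path in $\Omega$ joining these two sides must therefore cross a point of total normal reflection. In this sense the line cannot stop inside $\Omega$. This statement holds for $\ell=0$ as well.

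## IV. Surface modes near the roton momentum

As $k_x\to p_0$, both $m^*$ and $\ell$ diverge, and the tail ceases to be a correction. Let $\mathcal N(k_x)$ be the number of eigenvalues of $H$ below $\Delta$, with the boundary condition frozen at $\omega=\Delta$.

**Theorem 2.** *If $C(p_0)>0$, then $\mathcal N$ remains bounded as $k_x\to p_0$ from below. If $C(p_0)<0$, put $\lambda=1/(8\mu p_0^2|C(p_0)|)$. Then*

$$\mathcal N\sim\frac{\gamma}{(\lambda p)^{1/3}},\qquad \gamma=\frac{3}{2\pi}\mathrm B\big(\tfrac12,\tfrac13\big)=2.008\ldots, \tag{22}$$

*where $\mathrm B$ is Euler's beta function.*

*Proof.* We use the standard method of cutting the half-line into intervals [14]. Imposing $\psi=\psi'=0$ at a point changes the count by at most two. So does replacing these conditions at the ends of an interval by periodic ones. A fixed finite interval contributes a bounded number of levels.

Fix a small $\delta>0$. We may thus restrict the problem to $z>z_1$, with $\psi=\psi'=0$ at a large fixed $z_1$. The quadratic form of $\mathcal L$ is $\int(|\chi|^2+w|\psi'|^2+u|\psi|^2)$, where $\chi=\chi_\psi$. Partial integration gives

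$$\int z^{-3}|\psi'|^2=\int z^{-3}\big[(p^2+6z^{-2})|\psi|^2-\mathrm{Re}\,\bar\psi\chi\big].$$

Hence, for large $z_1$ and small $p$, the form lies between the two forms

$$(1\pm\delta)\int|\chi|^2+\big[8\mu p_0^2C(p_0)\pm\delta\big]\int z^{-3}|\psi|^2 .$$

If $C(p_0)>0$ both are positive, which proves the first statement.

Otherwise we must count the negative levels of $\int|\chi|^2-b\int z^{-3}|\psi|^2$, with $b=\lambda^{-1}[1+O(\delta)]$. Cut the line at $z_2=4b/p^2$. Beyond this point $|\psi(z)|\le p^{-1}\int_{z_2}^z|\chi|$, so Hardy's inequality gives

$$\int z^{-2}|\psi|^2\le4p^{-2}\int|\chi|^2 .$$

Since $bz^{-3}\le p^2/4z^2$ there, this region has no negative levels.

Divide $[z_1,z_2]$ into $O(\delta^{-1}\ln p^{-1})$ intervals whose end points have ratio at most $1+\delta$. On each, replace $z^{-3}$ by its largest or smallest value and count periodic plane waves. This gives upper and lower bounds of the form

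$$\frac1{2\pi}\,\mathrm{area}\big\{(z,K):(K^2-p^2)^2<b'z^{-3}\big\}+O(\delta^{-1}\ln p^{-1}),$$

with $b'=\lambda^{-1}[1+O(\delta)]$. The parts of this area with $z<z_1$ or $z>z_2$ are $O(1)$, so $z$ may run from $0$ to $\infty$. Integrating first over $z$, the area is

$$b'^{1/3}\int\frac{dK}{|K^2-p^2|^{2/3}}=\Big(\frac{b'}{p}\Big)^{1/3}\Big[\mathrm B\big(\tfrac12,\tfrac13\big)+\mathrm B\big(\tfrac16,\tfrac13\big)\Big].$$

The second beta function is twice the first. Letting $p\to0$ and then $\delta\to0$ proves (22). ∎

In the RPA, and for any calculation with an instantaneous helium potential, the table gives $C(p_0)>0$. The number of branches is then bounded.

With retardation $C(p_0)$ is negative, and $\lambda=8\pi m\rho/\mu p_0^4\simeq0.29$ Å. The ideal semi-infinite liquid then has infinitely many branches of surface rotons, bound by their own images. For large $n$, the $n$-th branch leaves the threshold at

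$$p_0-k_x\sim\frac{\gamma^6}{2p_0\lambda^2n^6}.$$

Surface rotons, one of the possible scenarios of Ref. [2], thus occur whatever the structure of the surface layer. This is a statement of principle. These states lie beyond the retardation length and are bound by $10^{-6}$ K or less, and gravity or a finite depth truncates the series.

## V. Conclusions

We have extended the theory of ripplon–roton hybridization to the long range forces that act in helium. The main results are the following.

a) A slow roton feels the potential (5). Its image part is fixed by $p_0$, $k_x$ and the mass density. It is comparable with the van der Waals part and is missing from linearized theories.

b) The short range laws (1) are replaced by (14) and (15). The leading corrections to the ripplon dispersion and to the reflection phase are logarithmic, with coefficients known from bulk data.

c) The singular line is a line of exactly total normal reflection. It starts according to (21) and cannot stop inside the two-channel region.

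d) The sign of $C(p_0)$ decides whether the number of surface branches near the roton momentum is bounded or diverges according to (22).

The potential (5) rests on quantum hydrodynamics and power counting, and is not a theorem on the many-body Hamiltonian. The constants $k_t$ and $\beta$ depend on the surface layer and have not been computed here. Equations (19)–(21), with the RPA value of $\ell$, can be tested in thick slabs with the functional of Ref. [2].

## Appendix

Here we prove the Lemma. The equation is $\mathcal L\psi=\epsilon\psi$ with $\epsilon=-4p^2\kappa^2$. We take $\kappa$ small and either positive or purely imaginary, so that $\tau=|\mathrm{Im}\,K_+|=|\mathrm{Im}\,K_-|$. All bounds are uniform in $\kappa$. The factors $(p/K_\pm)^{1/2}=1+O(|\kappa|)$ do not affect (12) and are omitted.

### 1. Correcting an approximate solution

The function

$$g(s)=\frac{K_-^{-1}\sin K_-s-K_+^{-1}\sin K_+s}{K_+^2-K_-^2}$$

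solves the free equation, with $g=g'=g''=0$ and $g'''=1$ at $s=0$. As a divided difference it obeys $|g|+|g'|\le\mathrm{const}\cdot s\,e^{\tau s}$. Also

$$\chi_g=\tfrac12\big(K_-^{-1}\sin K_-s+K_+^{-1}\sin K_+s\big),$$

so $\chi_g$ and its first two derivatives are $O(e^{\tau s})$.

Suppose that $(\mathcal L-\epsilon)\psi=r$, with $r=O(z^{-2-\nu}e^{-\tau z})$ and $\nu>0$. Then $\psi+v$ is an exact solution if

$$v(z)=-\int_z^\infty\big[g(t-z)(r+uv)+g'(t-z)\,wv'\big]dt .$$

Since $t(|u|+|w|)$ is integrable, iteration of this Volterra equation for $(v,v')$ converges uniformly. It gives

$$v,\ v'=O(z^{-\nu}e^{-\tau z}),\qquad \chi_v,\ \chi_v'=O(z^{-1-\nu}e^{-\tau z}). \tag{A1}$$

The solutions obtained below in this way are continuous in $k_x$.

### 2. The solutions

Define

$$h(z)=\ell\int_0^\infty\frac{1-e^{-2\kappa s}}{2\kappa}\,\frac{ds}{(z+s)^3}.$$

It satisfies $h''-2\kappa h'=\ell z^{-3}$. Moreover $h^{(n)}=O(z^{-1-n})$, and therefore $\kappa h'=O(z^{-3})$.

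Apply $\mathcal L-\epsilon$ to $e^{iK_+z}(1+h)$ and divide by $e^{iK_+z}$. The free part gives

$$-4p^2(h''-2\kappa h')+O(|\kappa|z^{-3}+z^{-4}).$$

The terms in $u$ and $w$ give

$$4p^2\ell z^{-3}+O(|\kappa|z^{-3}+z^{-3-\eta}).$$

The leading terms cancel. Put $Z=1/|\kappa|$. By (A1), for $z\le Z$,

$$f_+=e^{iK_+z}(1+h)+v,\qquad v=O\big(z^{-1-\eta}+|\kappa|z^{-1}\big),\qquad \chi_v=O\big(z^{-2-\eta}+|\kappa|z^{-2}\big), \tag{A2}$$

with the same bounds for the first derivatives. At $\kappa=0$ this defines $\psi^0_+$.

For $e^{ipz}(z-\ell\ln z+c_0)$ at $\kappa=0$, the terms in $z^{-2}$ cancel in the same way and leave $r=O(z^{-2-\eta})$. This defines $\psi^1_+$, with $v=O(z^{-\eta})$ and $\chi_v=O(z^{-1-\eta})$. We set $\psi^j_-=\overline{\psi^j_+}$ and $f_-(\kappa)=\overline{f_+(\bar\kappa)}$.

Splitting the integral for $h$ at $s=Z$ shows that the envelope $F=e^{i(K_+-p)z}(1+h)$ obeys, for $z\le Z$,

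$$F=e^{-\kappa z}\Big[1+\frac{\ell}{2z}+O\Big(|\kappa|\big(1+\ln\tfrac Zz\big)\Big)\Big]. \tag{A3}$$

At $z=Z$ we have $F'=-\kappa e^{-\kappa Z}+O(|\kappa|^2)$ and $F^{(n)}=O(|\kappa|^n)$.

### 3. Wronskians

Substitution in (9) gives, for any envelopes $F$ and $E$,

$$W(e^{ipz}F,e^{-ipz}E)=4p^2(F'E-FE')+\dots,\qquad W(e^{ipz}F,e^{ipz}E)=0+\dots \tag{A4}$$

The omitted terms contain either at least two derivatives of the envelopes or a factor $w$.

Letting $z\to\infty$ at $\kappa=0$, we find $W(\psi^0_\pm,\psi^1_\mp)=-4p^2$. All other Wronskians among the four solutions vanish, except possibly $W(\psi^1_+,\psi^1_-)$. The latter is purely imaginary and changes by $-8ip^2\,\mathrm{Im}\,c_0$, so it too can be made zero. This proves the statement after (10).

For $\kappa\ne0$ and $\varphi=\psi^j_\pm$, the identity for $W'$ gives

$$W(f_+,\varphi)\big|_{z_0}=W(f_+,\varphi)\big|_{Z}-4p^2\kappa^2\int_{z_0}^Zf_+\varphi\,dz . \tag{A5}$$

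Write $e_Z=e^{-\kappa Z}$. For $\varphi=\psi^0_-$, Eqs. (A2)–(A4) yield

$$\frac{W|_Z}{4p^2}=-\kappa e_Z+O(|\kappa|^2),\qquad \int_{z_0}^Zf_+\psi^0_-\,dz=\frac{1-e_Z}{\kappa}+\ell L+O(1).$$

For $\varphi=\psi^1_-$ they yield

$$\frac{W|_Z}{4p^2}=-e_Z(1+\kappa Z-\ell\kappa L)+O(|\kappa|),$$

$$\int_{z_0}^Zf_+\psi^1_-\,dz=\frac{1-(1+\kappa Z)e_Z}{\kappa^2}-\frac{\ell L(1-e_Z)}{\kappa}+O(Z).$$

In both cases the terms in $e_Z$ cancel in (A5), leaving

$$W(f_+,\psi^0_-)\big|_{z_0}=-4p^2\big[\kappa+\ell\kappa^2L+O(|\kappa|^2)\big],$$

$$W(f_+,\psi^1_-)\big|_{z_0}=-4p^2\big[1-\ell\kappa L+O(|\kappa|)\big]. \tag{A6}$$

For $\varphi=\psi^0_+$ and $\varphi=\psi^1_+$, the main part of the integrand carries the factor $e^{2ipz}$. One partial integration bounds the integrals by $O(1)$ and $O(Z)$ respectively, and the corrections $v$ obey the same bounds. With (A4),

$$W(f_+,\psi^0_+)\big|_{z_0}=O(|\kappa|^2),\qquad W(f_+,\psi^1_+)\big|_{z_0}=O(|\kappa|). \tag{A7}$$

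The four Wronskians (A6) and (A7) determine the expansion of $f_+$ at $z_0$:

$$f_+=\big[1-\ell\kappa L\big]\psi^0_+-\big[\kappa+\ell\kappa^2L\big]\psi^1_++O(|\kappa|)\,\psi^0_\pm+O(|\kappa|^2)\,\psi^1_\pm .$$

The same holds for $f_-$ with the signs exchanged. Passing to the real basis gives (12), and (13) follows. ∎
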